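\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{obs}[teo]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\diff}{{{\rm Diff}\, ({\mathbb C}, 0)}}
\newcommand{\diffN}{{{\rm Diff}_N ({\mathbb C}, 0)}}
\newcommand{\id}{{\rm id}}

\begin{document}

\title[Pseudogroups and orbit graphs]{Generic pseudogroups on $(\C,0)$ and the graphs of their orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mattei, Rebelo and Reis on generic conjugates of finitely many
holomorphic germs fixing $0 \in \C$. These conjugates generate a free product, as a group and as a pseudogroup,
and have infinitely many orbits of hyperbolic fixed points, apart from known or elementary exceptions.
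We attach a graph to each orbit and show, by one application of Sard's theorem, that generically this graph
has at most one circuit. The hyperbolic fixed points come from an explicit rescaling.
\end{abstract}

\maketitle

\section{Introduction}

Near an invariant curve of a holomorphic foliation, loops in the leaves give rise to fixed points of the
holonomy pseudogroup. If the foliation is deformed while the analytic types of its singular points are preserved,
the generators of this pseudogroup move inside their conjugacy classes. Mattei, Rebelo and Reis \cite{MRR}
described what happens for a generic deformation of the generators, and the aim of this note is to give a
short proof of their theorem.

Let $\diff$ be the group of germs of holomorphic diffeomorphisms fixing $0 \in \C$, with the analytic topology
(recalled in Section~2). For $N \geq 1$, let $\diffN$ consist of the germs $z + O(z^{N+1})$; for $N=0$ it is
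the whole group.

Call $f \in \diff$ {\it tame}\, if $0$ has a neighborhood $D$ such that no iterate $f^m$, computed in $D$, is the
identity on a non-empty open set unless $f^m = \id$ as a germ. Linearizable germs are tame. So are parabolic
germs, which have no small periodic orbits other than $0$ by the Leau--Fatou flower theorem
\cite[\S 10]{milnor}. Thus every germ without a Cremer point is tame. Germs of polynomials are tame as well,
Cremer or not, by the identity theorem.

\vspace{0.2cm}

\noindent {\bf Theorem A}. {\sl Let $f_1, \ldots, f_k \in \diff$ generate the cyclic groups
$G_1, \ldots, G_k$, finite or infinite, and let $N \geq 0$. There is a $G_{\delta}$-dense set
$\mathcal{V} \subset (\diffN)^k$ such that, for every $h = (h_1, \ldots, h_k) \in \mathcal{V}$ and every
sufficiently small neighborhood $V$ of $0$, the maps $g_i = h_i^{-1} \circ f_i \circ h_i$ and the
pseudogroup $\Gamma^h$ they generate on $V$ have the following properties.
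\begin{enumerate}
\item The germs $g_1, \ldots, g_k$ generate a group naturally isomorphic to $G_1 \ast \cdots \ast G_k$.

\item If a non-empty reduced word in the $g_i$ is the identity on some non-empty open set, then the same is
true of one of its syllables $g_i^m$. If the $f_i$ are tame, every element of $\Gamma^h$ that is the
identity on a non-empty open set is the identity on its whole domain.

\item If $G_1 \ast \cdots \ast G_k$ is not solvable, that is, neither cyclic nor $\Z/2\Z \ast \Z/2\Z$, then
there is a sequence of hyperbolic fixed points of elements of $\Gamma^h$ that tends to $0$ and whose
orbits are pairwise disjoint.
\end{enumerate}}

\vspace{0.2cm}

For $N=0$ this is Theorem~B of the first version of \cite{MRR}, whose Theorem~A is the case where all the
$G_i$ are infinite. The application to cusps in \cite[Section~5]{MRR} uses two germs of finite order and
large $N$.

That first version mentions neither tameness in (2) nor non-solvability in (3), but neither can be omitted.
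If $f_1$ is not tame then, for every $h$ and every small $V$, some power of $g_1$ is the identity on an open
set but not near $0$. So the second assertion of (2) holds {\it if and only if}\, the $f_i$ are tame. Non-tame
germs exist, by a construction of P\'erez-Marco; this is pointed out by Rebelo and Reis at the end of
\cite[Section~2]{RR}, and the later statements of the theorem exclude all Cremer points. As for (3), the argument
in \cite{MRR} uses non-solvability, and the conclusion fails for a single rotation. It also fails for two
involutions and small $V$: there $g_1 \circ g_2$ is tangent to the identity, so it has no small hyperbolic
periodic orbit, and the reduced words of odd length are involutions.

Let us compare with earlier proofs. In the first version of \cite{MRR}, relations are broken one at a time by
means of Riemann maps, which must then be approximated by polynomials while the components of the domain of
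a word are kept under control. Cantat, Cerveau, Guirardel and Souto \cite[Appendix]{CCGS} gave a simpler proof of
freeness for the group of germs, by successive polynomial perturbations along a word. Item~(3) is only sketched
in \cite{MRR}. It is proved in \cite{RR}, in the absence of Cremer points, by adding to item~(2) a further
perturbation theory of Kupka--Smale type, which shows that stabilizers are cyclic. The existence of hyperbolic
fixed points for non-solvable groups belongs to the theory developed in \cite{nakai}, \cite{BLL}, \cite{SRO}.

Here all the perturbation arguments are replaced by one count. We attach to $\Gamma^h$ a graph whose components
are the orbits. A finite connected subgraph solves a system with one unknown for each vertex and one equation
for each edge, and these equations can be perturbed independently. Generically, therefore, circuits are
isolated and no component contains two of them. The first fact gives (1) and (2). The second separates the
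orbits in (3), and it also gives the cyclic stabilizers of \cite{RR}. There is no induction on words and no study
of their domains, and none of the results just quoted is used.

Some of the ideas are borrowed. Polynomial perturbations of the conjugating maps appear in \cite{MRR} and
\cite{CCGS}, and the transversality argument is the standard one. Our Proposition~\ref{circuits} is an
analogue of Firsova's theorem that the leaves of a generic analytic foliation are discs or cylinders
\cite{firsova}. Goncharuk and Kudryashov \cite{GK} use that theorem to place independent limit cycles on distinct
leaves, much as we do in the last step. Finally, Lemma~\ref{rescaling} is an elementary instance of the method
of \cite{nakai}, \cite{BLL}, \cite{SRO}, which compares two parabolic germs of different orders.

Section~2 fixes the definitions and introduces the graph. The count is carried out in Section~3, and
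Theorem~A is deduced in Section~4.

\section{Pseudogroups and orbit graphs}

For a germ $\varphi$, let $\Vert \varphi \Vert_r$ be the supremum of $\vert \varphi \vert$ on the disc
$\vert z \vert < r$ if $\varphi$ extends holomorphically to this disc, and $+\infty$ otherwise. In the
{\it analytic topology}, which goes back to Takens, the sets $\{ g \, ; \, \Vert g-f \Vert_r < \varepsilon \}$
form a basis of neighborhoods of $f$. As in \cite{RR}, put $d(f,g) = \sup_{j \geq 1} \vert c_j \vert^{1/j}$, where
$f-g = \sum c_j z^j$. By Cauchy's estimates, this distance defines the analytic topology on the space of germs
vanishing at $0$. It is complete, as one sees by passing to the limit in each coefficient. Since $\diffN$ is open
in this space for $N=0$ and closed for $N \geq 1$, the product $(\diffN)^k$ is a Baire space.

For each $i$, fix a connected open neighborhood $D_i$ of $0$ on which $f_i$ is defined and injective. We take it
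invariant if $f_i$ has finite order, and as in the definition of tameness if $f_i$ is tame. The iterates
$f_i^m$, $m \in \Z$, are computed in $D_i$: they are defined at those points whose orbit stays in $D_i$ from
time $0$ to time $m$.

Given $h$, an open neighborhood $V$ of $0$ is {\it small}\, if it lies in a disc about $0$ on which every $h_i$
is holomorphic and injective, with values in $D_i$. We regard $g_i$ as the bijection between open subsets of $V$
given by
$$
g_i(x) = x' \quad \Longleftrightarrow \quad x, x' \in V \ \mbox{ and } \ f_i(h_i(x)) = h_i(x') \, .
$$
The elements of $\Gamma^h$ are the compositions of the maps $g_i^{\pm 1}$, each on its natural domain, which may
be disconnected. (In \cite{MRR} the last value of a composition may lie outside $V$. That convention is covered
by working in a slightly larger neighborhood, since the fixed points found in Section~4 have itineraries
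tending to $0$.)

A {\it syllable of color $i$}\, is a power $g_i^m$ such that $f_i^m \neq \id$ as a germ. A {\it reduced word of
length $l$}\, is a composition $W = s_l \circ \cdots \circ s_1$ of syllables in which consecutive colors are
different. The empty word is the identity of $V$. Merging adjacent powers of the same $g_i$, and deleting
powers with $f_i^m = \id$, can only extend a map. Hence every element of $\Gamma^h$ is a restriction of a
reduced word. The {\it itinerary}\, of a point $x$ in the domain of $W$ is the sequence $x_0 = x$,
$x_j = s_j(x_{j-1})$.

The orbits of the single map $g_i$ partition $V \setminus \{0\}$; we call them {\it blocks of color $i$}. Blocks of
different colors are regarded as distinct, even when they are equal as sets. The {\it orbit graph}\, $\calG$ has
two kinds of vertices, the points of $V \setminus \{0\}$ and the blocks. Each point is joined by an edge to each
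of the $k$ blocks containing it. Two points lie in the same component of $\calG$ exactly when they lie in the same
orbit of $\Gamma^h$, and so the components are countable. A {\it circuit}\, is a subgraph homeomorphic to a circle.

An itinerary with $x \neq 0$ defines a walk $x_0, b_1, x_1, \ldots, b_l, x_l$ in $\calG$, where $b_j$ is the
block that has the color of $s_j$ and contains $x_{j-1}$ and $x_j$.

\begin{lema}
\label{walks}
Let $W, W'$ be reduced words of different lengths with $W(x) = W'(x)$ for some $x \neq 0$. Suppose that neither
itinerary of $x$ has two equal consecutive points. Then the union of the two walks contains a circuit.
\end{lema}

\begin{proof}
The walks do not backtrack at a block, because $x_{j-1} \neq x_j$. They do not backtrack at a point, because
$b_j$ and $b_{j+1}$ have different colors. They have the same endpoints and different lengths. In a tree, two
vertices are joined by only one walk without backtracking, so their union is not a tree.
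\end{proof}

\section{Destroying circuits}

This section contains the only genericity argument of the paper. Its outcome is the following.

\begin{prop}
\label{circuits}
There is a $G_{\delta}$-dense set $\mathcal{V} \subset (\diffN)^k$ such that, for every $h \in \mathcal{V}$ and
every small $V$:
\begin{itemize}
\item[(a)] the set $Z$ of points whose component in $\calG$ contains a circuit is countable;
\item[(b)] no component of $\calG$ contains two distinct circuits.
\end{itemize}
\end{prop}

We first write the equations satisfied by a subgraph. A {\it pattern}\, consists of a finite connected bipartite
graph with vertex set $A \sqcup B$ and non-empty edge set $E \subset A \times B$, a color
$i(b) \in \{1, \ldots, k\}$ for each $b \in B$, and an integer $m(e)$ for each $e \in E$. We require that no
$a \in A$ be joined to two vertices of the same color. Up to isomorphism there are countably many patterns.

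Given a pattern, let $\Omega \subset \C^A \times \C^B$ be the open set of pairs $(x,y)$ such that the $x_a$ are
non-zero and pairwise distinct, and $f_{i(b)}^{m(e)}(y_b)$ is defined for every edge $e = (a,b)$. Let
$\Omega_h \subset \Omega$ be the open subset where every $x_a$ lies in the discs of convergence of
$h_1, \ldots, h_k$. Define a holomorphic map $\Phi_h : \Omega_h \rightarrow \C^E$ by
$$
\Phi_h (x,y) = \Big( h_{i(b)}(x_a) - f_{i(b)}^{m(e)}(y_b) \Big)_{e = (a,b) \in E} \, .
$$

\begin{lema}
\label{sard}
For each pattern, the set of $h \in (\diffN)^k$ for which $0$ is a critical value of $\Phi_h$ is a countable
union of nowhere dense sets.
\end{lema}

\begin{proof}
Let $K \subset \Omega$ be a closed polydisc with rational center and radii. The set $O_K$ of those $h$ with
$K \subset \Omega_h$ is open. By Cauchy's estimates, $\Phi_h$ and its differential depend continuously on
$h \in O_K$, uniformly on $K$. Let $C_K$ be the set of $h \in O_K$ for which $\Phi_h$ has a zero in $K$ where its
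differential is not onto. Since $K$ is compact, $C_K$ is closed in $O_K$. The set in the statement is the union of
the $C_K$, so it suffices to show that $C_K$ has empty interior.

Fix $h$, and let $P = (P_1, \ldots, P_k)$ range over the space $\mathcal{P}$ of $k$-tuples of polynomials of
degree less than $\vert A \vert$. Put $h^P = (h_i + z^{N+2} P_i)_i$. Then $h^P \in (\diffN)^k$ and
$\Omega_{h^P} = \Omega_h$, and $h^P \rightarrow h$ in the analytic topology as $P \rightarrow 0$. Moreover
$$
\Phi_{h^P}(x,y) = \Phi_h(x,y) + \Big( x_a^{N+2} P_{i(b)}(x_a) \Big)_{(a,b) \in E} \, .
$$
The $x_a$ are distinct and non-zero, and distinct edges give distinct pairs $(a, i(b))$. By Lagrange
interpolation, the last term is therefore a surjective linear function of $P$. Thus
$(P,x,y) \mapsto \Phi_{h^P}(x,y)$ is a submersion, and its zero set $M$ is a manifold. By Sard's theorem,
almost every $P$ is a regular value of the projection $M \rightarrow \mathcal{P}$, which means that $0$ is a
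regular value of $\Phi_{h^P}$. Hence $h$ is a limit of points outside $C_K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{circuits}]
By Lemma~\ref{sard} and Baire's theorem, there is a $G_{\delta}$-dense set $\mathcal{V}$ on which $0$ is a
regular value of $\Phi_h$ for all patterns at once. Let $h \in \mathcal{V}$ and let $V$ be small.

Every finite connected subgraph of $\calG$ having an edge gives a pattern and a zero of $\Phi_h$. Indeed, let the
$x_a$ be its points and let $B$ be its set of blocks. Choose a point $\xi_b$ in each block $b$ and put
$y_b = h_{i(b)}(\xi_b)$. For each edge $e = (a,b)$, choose $m(e)$ with $x_a = g_{i(b)}^{m(e)}(\xi_b)$. Then
$\Phi_h(x,y) = 0$.

A circuit has as many edges as vertices. For its pattern, $\Phi_h$ is a map between spaces of equal dimension,
so its zeros are isolated and hence countable. As there are countably many patterns, only countably many points
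lie on circuits. The components of $\calG$ being countable, (a) follows.

Two distinct circuits in one component, joined by a path if they are disjoint, form a finite connected subgraph
with more edges than vertices. For its pattern, the differential of $\Phi_h$ is nowhere onto, so $\Phi_h$ has no
zero. This contradiction proves (b).
\end{proof}

\section{Proof of Theorem~A}

Fix $h \in \mathcal{V}$ and a small $V$. A syllable is a non-trivial germ, so $0$ is an isolated fixed point of it.
We shall use this in the following form:
\begin{itemize}
\item[$(\ast)$] given finitely many syllables, there is a punctured neighborhood of $0$ in which none of them
has a fixed point.
\end{itemize}

\begin{proof}[Proof of items (1) and (2)]
Let $W = s_l \circ \cdots \circ s_1$ be a non-empty reduced word that is the identity on a non-empty open set $U$.
Let $x \in U \setminus (Z \cup \{0\})$. By Lemma~\ref{walks}, with $W'$ the empty word, some syllable $s_j$
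fixes the point $x_{j-1}$ of the itinerary of $x$.

If $U$ were a neighborhood of $0$, we could take $x$ arbitrarily near $0$, because $Z$ is countable. This would
contradict $(\ast)$. So no non-empty reduced word is trivial as a germ, which is item~(1).

In general there are uncountably many such $x$, and each map $x \mapsto x_{j-1}$ is injective. Hence some $s_j$ has
uncountably many fixed points, and so it is the identity on a component of its domain. This is the first
assertion of item~(2). If the $f_i$ are tame, no syllable has this property. An element of $\Gamma^h$ that is the
identity on a non-empty open set is then a restriction of the empty word, which is the second assertion.
\end{proof}

For the last item we need a supply of hyperbolic fixed points. It is provided by the next lemma, which involves no
genericity.

\begin{lema}
\label{rescaling}
Let $u(z) = z + a z^{p+1} + \cdots$ and $v(z) = z + b z^{q+1} + \cdots$, where $ab \neq 0$, $p \geq 1$ and
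$q > 3p$. For large $n$, the map $u^{-1} \circ v^n$ has a hyperbolic fixed point $z_n \neq 0$, and
$\max_{0 \leq j \leq n} \vert v^j(z_n) \vert \rightarrow 0$ as $n \rightarrow \infty$.
\end{lema}

\begin{proof}
The non-zero roots of $Q(w) = b w^{q+1} - a w^{p+1}$ are the solutions of $\omega^{q-p} = a/b$, and at such a root
$Q'(\omega) = (q-p) a \omega^p$. Multiplying $\omega$ by $e^{2\pi \sqrt{-1}/(q-p)}$ rotates this value by the angle
$2\pi p/(q-p)$, which lies strictly between $0$ and $\pi$. We can therefore choose $\omega$ with
${\rm Re}\, Q'(\omega) \neq 0$. Fix $R > \vert \omega \vert$.

Put $\varepsilon = n^{-1/(q-p)}$, so that $n \varepsilon^q = \varepsilon^p$, and let $z = \varepsilon w$ with
$\vert w \vert \leq R$. All estimates below are uniform in $w$. On the disc of radius $2R\varepsilon$, the map $v$
moves points by $O(\varepsilon^{q+1})$, and $n \varepsilon^{q+1} = \varepsilon^{p+1} = o(\varepsilon)$. For large $n$,
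the first $n$ iterates of $z$ thus stay in this disc, and $v^j(z) = z + O(\varepsilon^{p+1})$ uniformly for
$0 \leq j \leq n$. Each step is then
$$
v^{j+1}(z) - v^j(z) = b z^{q+1} + O(\varepsilon^{q+2}) \, ,
$$
and summing gives $v^n(z) = z + \varepsilon^{p+1} b w^{q+1} + O(\varepsilon^{p+2})$. Since
$u^{-1}(y) = y - a y^{p+1} + O(y^{p+2})$, we obtain
$$
u^{-1} \circ v^n (\varepsilon w) = \varepsilon w + \varepsilon^{p+1} Q_n(w) \, , \qquad
Q_n(w) = Q(w) + O(\varepsilon) \, .
$$
By Hurwitz's theorem, $Q_n$ has a zero $w_n$ with $w_n \rightarrow \omega$. Then $z_n = \varepsilon w_n$ is a
non-zero fixed point of $u^{-1} \circ v^n$. Its multiplier is $1 + \varepsilon^p Q_n'(w_n)$, whose squared modulus
equals $1 + 2 \varepsilon^p ({\rm Re}\, Q'(\omega) + o(1))$. This is different from $1$ for large $n$.
\end{proof}

\begin{proof}[Proof of item (3)]
By item~(1), the group $G$ generated by the germs $g_i$ is the free product of the $G_i$, so it is not solvable.
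Its commutator subgroup consists of germs tangent to the identity. For $r \geq 1$, the coefficient of $z^{r+1}$ is
additive on germs of the form $z + O(z^{r+1})$. By induction, the $r$-th derived group of $G$, which is
non-trivial, consists of germs of this form. The commutator subgroup therefore contains germs $u$ and $v$ as in
Lemma~\ref{rescaling}. We write them as reduced words.

The germ $v$ is not conjugate into a factor $G_i$, because the projection $G \rightarrow G_i$ kills commutators and
is injective on every conjugate of $G_i$. After a conjugation, which does not change $q$, we may thus assume that
the first and last syllables of $v$ have different colors. Then $v^n$, written as $n$ copies of $v$, is a reduced
word. For large $n$ it is longer than $u$.

Let $z_n$ be given by Lemma~\ref{rescaling}, so that $v^n(z_n) = u(z_n)$. The itineraries of $z_n$ under $v^n$ and
$u$ consist of images of the points $v^j(z_n)$, $0 \leq j \leq n$, under finitely many fixed germs, namely the
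initial subwords of $v$ and $u$. Hence they are defined in $V$ for large $n$ and tend uniformly to $0$. In particular
$z_n$ is a hyperbolic fixed point of the element $u^{-1} \circ v^n$ of $\Gamma^h$. Only the syllables of $u$ and $v$
occur, so by $(\ast)$ neither itinerary has two equal consecutive points when $n$ is large. Lemma~\ref{walks} now
gives a circuit $C_n$ in the component of $z_n$, and the points of $C_n$ tend to $0$ as $n \rightarrow \infty$.

The points of a circuit are non-zero, so a given circuit equals $C_n$ for only finitely many $n$. By
Proposition~\ref{circuits}(b), a given orbit then contains $z_n$ for only finitely many $n$. A subsequence of
$(z_n)$ therefore has pairwise disjoint orbits, and Theorem~A is proved.
\end{proof}

\begin{obs}
{\rm Proposition~\ref{circuits} also gives the theorem of \cite{RR} on stabilizers. Suppose that no $f_i$ has a Cremer
point, and choose the $D_i$ so that no syllable has a non-zero fixed point. If $x$ and $x'$ lie in one block of
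color $i$, all the powers of $g_i$ sending $x$ to $x'$ then have the same germ at $x$. So every walk between two
points of $\calG$ defines a germ, and this germ is unchanged when a backtrack is removed. We obtain a homomorphism
from $\pi_1(\calG, x)$ onto the group of germs at $x$ of the elements of $\Gamma^h$ fixing $x$. By
Proposition~\ref{circuits}(b), $\pi_1(\calG, x)$ is trivial or infinite cyclic. Hence every $x \neq 0$ has a
cyclic, possibly trivial, stabilizer.}
\end{obs}

\end{document}
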